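\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{problem}{Problem}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Sch}{\operatorname{Sch}}
\newcommand{\cost}{\operatorname{Cost}}
\newcommand{\spn}{\operatorname{Span}}
\newcommand{\subcost}{\operatorname{Sub-Cost}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\term}[1]{\textbf{\emph{#1}}}

\begin{document}

\title{A short proof that subgraphings need not approximate the cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bursics, Greb\'ik and Vidny\'anszky proved that the free group $\F_k$, $k\ge2$, has generating sets of size $k+1$ for which every spanning subgraphing of the Bernoulli Schreier graphing has cost close to $k+1$, although the action has cost $k$. We give a short and elementary proof. One observation about paths in a tree replaces both the cancellation analysis and the entropy inequality of the original argument.
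\end{abstract}

\maketitle

\section{Introduction}

The \term{cost} of a probability measure preserving (pmp) countable Borel equivalence relation, defined by Levitt \cite{Levitt} and studied systematically by Gaboriau \cite{Gaboriau}, records how many edges per point are needed to connect its classes. The \term{subgraphings approximate the cost problem} (\cite[Question~46]{Abert}, \cite[Question~2.68]{GaboriauNotes}) asks whether one can come arbitrarily close to the cost by starting from any graphing of the relation and only deleting edges. Bursics, Greb\'ik and Vidny\'anszky \cite{BGV} recently showed that one cannot. The purpose of this note is to give a simpler proof of their theorem. We begin with the notation, which follows theirs.

\medskip

Let $\Gamma\curvearrowright^\sigma(X,\mu)$ be an almost everywhere free pmp action of a countable group. We write $\spn(\sigma)$ for the set of Borel graphs on $X$ whose connected components are the orbits of $\sigma$, up to a null set. For such a \term{graphing} $\mathcal G$ put
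$$\cost(\mathcal G)=\frac12\int_X\deg_{\mathcal G}(x)\,d\mu,\qquad\text{and let}\qquad \cost(\sigma)=\inf_{\mathcal G\in\spn(\sigma)}\cost(\mathcal G).$$
For $s\in\Gamma$, an \term{$s$-edge} is a pair $\{x,s\cdot x\}$. For a finite $S\subseteq\Gamma\setminus\{1\}$, the \term{Schreier graphing} $\Sch(\sigma,S)$ consists of all $s$-edges with $s\in S$. When $S$ generates $\Gamma$, its \term{subgraphing cost} is
$$\subcost(\sigma,S)=\inf\{\cost(\mathcal G):\mathcal G\in\spn(\sigma),\ \mathcal G\subseteq\Sch(\sigma,S)\}.$$

From now on $k\ge2$, the group $\F_k$ is freely generated by $A=\{\alpha_1,\dots,\alpha_k\}$, and $\sigma$ is its Bernoulli action on $(X,\mu)=([0,1]^{\F_k},\lambda^{\otimes\F_k})$, where $\lambda$ is Lebesgue measure. Every free pmp action of $\F_k$ has cost $k$ by \cite[Th\'eor\`eme~IV.1]{Gaboriau}; this is needed only for the equality in the last sentence of the theorem.

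\begin{theorem}[{\cite[Theorem~1]{BGV}}]\label{thm:Main}
For every $k\ge2$ and $\epsilon>0$, the group $\F_k$ has a generating set $S_\epsilon$ with $k+1$ elements that satisfies
$$\subcost(\sigma,S_\epsilon)\ge k+1-\epsilon.$$
Hence $\subcost(\sigma,S_\epsilon)>k=\cost(\sigma)$ whenever $\epsilon<1$.
\end{theorem}

It is deduced in \cite{BGV} that a graphing of a treeable relation need not contain a spanning treeing, and that connectivity of the free uniform spanning forest of $\F_k$ depends on the generating set.

\subsection{Outline of the proof of Theorem~\ref{thm:Main}}
The overall plan is that of \cite{BGV}. From there we take the shape $\{a,w,bw\}$ of the generating set, the use of a positive word $w$ without long repetitions, the idea of filling in missing edges along copies of $w$ that miss only a few, and the final exchange of $bw$-edges for $b$-edges. Expansion, small overlaps and a saturation procedure were combined earlier in the construction of a group without fixed price \cite{OpenAI}.

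The simplification comes from Lemma~\ref{lem:Order}. Suppose that no subword of length $m$ is repeated in $w$, and order the paths that spell $w$ in the Cayley tree by their distance from the identity. Then each of them shares at most $2m-2$ edges with the \emph{union} of all the earlier ones. We use this twice.
\begin{enumerate}
\item[(A)] If a set of tree edges meets each of these paths in no edge or in at least $2m$ edges, then $w$-edges cannot make up for its removal (Lemma~\ref{lem:Parity}). This is a parity count. It replaces the quotient tree and the induction on cancellations in \cite[Lemma~2]{BGV}.
\item[(B)] The number of missing edges along such a path has small variance (Theorem~\ref{thm:Variance}). This is the Cauchy--Schwarz inequality. It replaces the construction of a free subgroup of large rank, the restriction of the action to it, and Bowen's entropy inequality.
\end{enumerate}
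By (B) and Chebyshev's inequality, any set of missing edges that is not very small contains a subset as in (A). The variance bound lets us find this subset by handling all deficient paths at once, so the filling does not have to be slowed down as in \cite[Lemma~4]{BGV}. Finally, a de Bruijn word takes the place of the random word, and all ranks $k$ are treated together, with no appeal to the cost of free products.

The tools are classical. Ordering subtrees by their distance from a root is familiar from the theory of chordal graphs \cite{Gavril}. Splitting a convolution operator into a part with short rows and a part with short columns is a standard device for lacunary sets; see \cite{HaagerupPisier,Pisier}. For the passage from $\ell^2(\Gamma)$ to the Bernoulli shift see \cite{KechrisTsankov,LyonsNazarov}. The peeling in Lemma~\ref{lem:Core} is the usual way of finding the core of a graph. We include proofs of the forms that we need.

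\subsection{AI Disclosure}
The argument and the text of this note were produced by an AI model.

\section{Repeat-free words in $\F_k$}\label{sec:Words}

\begin{definition}
A \term{positive word} is a word $w=d_\ell\dots d_1$ with $\ell\ge1$ and all $d_i\in A$. It is \term{$m$-repeat-free} if no word of length $m$ occurs in it at two different positions.
\end{definition}

Long examples are given by de Bruijn words \cite{deBruijn,Good}.

\begin{lemma}\label{lem:deBruijn}
For every $m\ge2$ there is a positive word in which each positive word of length $m$ occurs exactly once.
\end{lemma}
\begin{proof}
Regard each positive word of length $m$ as an arrow from its first $m-1$ letters to its last $m-1$ letters. The resulting directed graph is strongly connected and all its in- and out-degrees equal $k$. So it has an Euler circuit, and this circuit spells the required word.
\end{proof}

Fix an $m$-repeat-free word $w=d_\ell\dots d_1$, and put $c_1=1$ and $c_i=d_{i-1}\dots d_1$ for $2\le i\le\ell$. Let $T$ be the Cayley tree of $\F_k$, with edges $\{g,\alpha g\}$ for $g\in\F_k$ and $\alpha\in A$. For $g\in\F_k$, let $P_g$ be the path in $T$ from $g$ to $wg$. Its edges are $\{c_ig,d_ic_ig\}$ for $1\le i\le\ell$.

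Order $\F_k$ linearly according to the distance in $T$ from $1$ to $P_g$, breaking ties arbitrarily, and denote this order by $\prec$. An edge of $P_g$ is \term{old} in $P_g$ if it lies on $P_h$ for some $h\prec g$, and \term{new} in $P_g$ otherwise. Thus every edge of $T$ is new in at most one of the paths.

\begin{lemma}\label{lem:Order}
Every path $P_g$ has at most $2m-2$ old edges.
\end{lemma}
\begin{proof}
First, $P_g$ and $P_h$ have no common segment of $m$ edges unless $g=h$. Indeed, both paths traverse every edge in the direction from $\gamma$ to $\alpha\gamma$ with $\alpha\in A$, so such a segment spells the same word in both. This word has only one position in $w$. Hence the segment starts at $c_ig=c_ih$ for some $i$, and $g=h$.

Now let $z$ be the vertex of $P_g$ nearest to $1$, and let $e$ be an edge of $P_g$ that lies on $P_h$ with $h\prec g$. Then $P_h$ contains $z$. Otherwise it would stay inside one of the branches of $T$ leading from $z$ away from $1$, and would be farther from $1$ than $P_g$ is. So $P_h$ contains the whole segment of $P_g$ that starts at $z$ and ends with $e$, and this segment has at most $m-1$ edges. That leaves at most $m-1$ choices for $e$ on each side of $z$.
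\end{proof}

\begin{lemma}\label{lem:Parity}
Let $D$ be a set of edges of $T$ such that every $P_g$ contains either no edge of $D$ or at least $2m$ of them. Let $H_D$ be the graph obtained from $T$ by deleting $D$ and adding all edges $\{g,wg\}$. Then no edge $e\in D$ has its endpoints connected in $H_D$.
\end{lemma}
\begin{proof}
Suppose that a simple path in $H_D$ joins the endpoints of $e$. Replace each of its edges of the form $\{g,wg\}$ by $P_g$; no $P_g$ is inserted twice. We obtain a walk in the tree $T$ between the endpoints of $e$, so $e$ is the only edge that it crosses an odd number of times.

The walk crosses edges of $D$ only within the inserted paths, and it does cross $e$. Among the inserted paths that contain an edge of $D$, let $P_g$ be the $\prec$-last. It contains at least $2m$ edges of $D$, and by Lemma~\ref{lem:Order} at least two of them are new in $P_g$. These two edges lie on no earlier path, and by the choice of $g$ on no later inserted path. So both are crossed exactly once, a contradiction.
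\end{proof}

\section{Variance inequality in free groups}\label{sec:Variance}

Keep the word $w$, and fix a letter $t\in A$ that occurs $N\ge1$ times in it. The set $F=\{c_i:d_i=t\}$ has $N$ elements, and the $t$-edges of $P_g$ are the edges $\{cg,tcg\}$ with $c\in F$. For a measurable set $V\subseteq X$ define
$$n_V(x)=|\{c\in F:c\cdot x\in V\}|.$$
The mean of $n_V$ is $N\mu(V)$.

\begin{theorem}\label{thm:Variance}
Every measurable $V\subseteq X$ satisfies $\Var(n_V)\le4mN\mu(V)$.
\end{theorem}
\begin{proof}
For $f\in\ell^2(\F_k)$ let $Mf(g)=\sum_{c\in F}f(cg)$. Call a pair $(c,g)\in F\times\F_k$ old or new according to whether the edge $\{cg,tcg\}$ is old or new in $P_g$. For a fixed $g$ there are at most $N$ new pairs and, by Lemma~\ref{lem:Order}, at most $2m-2$ old ones. The Cauchy--Schwarz inequality gives
$$|Mf(g)|^2\le2N\sum_{c:\,(c,g)\text{ new}}|f(cg)|^2+2(2m-2)\sum_{c:\,(c,g)\text{ old}}|f(cg)|^2.$$
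Each $h\in\F_k$ equals $cg$ for exactly $N$ pairs. At most one of them is new, because $\{h,th\}$ is new in at most one path. Summing over $g$, we get
\begin{equation}\label{eq:Norm}
\|Mf\|^2\le\bigl(2N+(4m-4)N\bigr)\|f\|^2\le4mN\|f\|^2.
\end{equation}

To transfer this to $X$, take an orthonormal basis $\phi_0=1,\phi_1,\phi_2,\dots$ of $L^2([0,1])$. The products $\prod_h\phi_{\nu(h)}(x(h))$, where $\nu:\F_k\to\{0,1,2,\dots\}$ has finite nonempty support, form an orthonormal basis of the space $L^2_0(X)$ of functions with mean zero. The group permutes this basis, and it does so freely because it has no nontrivial finite subgroups. So $L^2_0(X)$ is an orthogonal sum of subspaces with orthonormal bases of the form $(\psi\circ g^{-1})_{g\in\F_k}$. On each of them, written in that basis, the operator $\Phi\mapsto\sum_{c\in F}\Phi\circ c$ is $M$. Hence this operator satisfies \eqref{eq:Norm} on $L^2_0(X)$. Apply it to $\Phi=\mathbf 1_V-\mu(V)$, whose image is $n_V-N\mu(V)$, and use $\|\Phi\|^2\le\mu(V)$.
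\end{proof}

\section{Deleting the edges of one letter}\label{sec:Relative}

For a positive word $w$, a letter $t\in A$ and a Borel set $U\subseteq X$, let
$$\mathcal H(w,t,U)=\Sch\bigl(\sigma,\{w\}\cup(A\setminus\{t\})\bigr)\cup\{\{x,t\cdot x\}:x\notin U\}.$$
The next result says that the $w$-edges can make up for only a small set of deleted $t$-edges. It is the counterpart of \cite[Theorem~4]{BGV}.

\begin{theorem}\label{thm:Relative}
Let $w$ be an $m$-repeat-free word in which the letter $t$ occurs $N\ge1$ times. If $\mathcal H(w,t,U)\in\spn(\sigma)$, then $\mu(U)<12m/\sqrt N$.
\end{theorem}

We first show that a larger set $U$ has a subset to which Lemma~\ref{lem:Parity} applies. The notation is that of Section~\ref{sec:Variance}.

\begin{lemma}\label{lem:Core}
If $u=\mu(U)\ge12m/\sqrt N$, then there is a Borel set $V\subseteq U$ with $\mu(V)\ge u/2$ such that for every $x\in X$ either $n_V(x)=0$ or $n_V(x)\ge2m$.
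\end{lemma}
\begin{proof}
Put $U_0=U$ and $L_{-1}=\emptyset$, and for $j\ge0$ define
$$L_j=\{x\in X:n_{U_j}(x)<2m\},\qquad U_{j+1}=U_j\setminus(F\cdot L_j).$$
The sets $U_j$ decrease, so the sets $L_j$ increase. Let $V=\bigcap_jU_j$. If $n_V(x)<2m$, then $x\in L_j$ for some $j$ because $F$ is finite, and therefore $n_V(x)=0$. It remains to prove that $\mu(U_j)\ge u/2$ for all $j$.

Since $U_j$ is disjoint from $F\cdot L_{j-1}$, we have
$$\mu(U_j\setminus U_{j+1})\le\sum_{c\in F}\mu\bigl(U_j\cap c\cdot(L_j\setminus L_{j-1})\bigr)=\int_{L_j\setminus L_{j-1}}n_{U_j}\,d\mu\le2m\,\mu(L_j\setminus L_{j-1}).$$
Adding these inequalities gives $\mu(U\setminus U_{j+1})\le2m\,\mu(L_j)$.

Assume inductively that $\mu(U_j)\ge u/2$. Then the mean of $n_{U_j}$ is at least $Nu/2\ge4m$, so on $L_j$ this function is less than half of its mean. By Chebyshev's inequality and Theorem~\ref{thm:Variance},
$$\mu(L_j)\le\frac{4mN\mu(U_j)}{(N\mu(U_j)/2)^2}=\frac{16m}{N\mu(U_j)}\le\frac{32m}{Nu}.$$
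Thus $\mu(U\setminus U_{j+1})\le64m^2/(Nu)\le u/2$, which completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Relative}]
Suppose that $\mu(U)\ge12m/\sqrt N$, and take $V$ from Lemma~\ref{lem:Core}. As $\mu(V)>0$, some $x\in V$ has trivial stabilizer and is connected to $t\cdot x$ in $\mathcal H(w,t,U)$. Let
$$D=\{\{g,tg\}:g\cdot x\in V\}.$$
The path $P_g$ contains exactly $n_V(g\cdot x)$ edges of $D$, so $D$ satisfies the hypothesis of Lemma~\ref{lem:Parity}. Since $V\subseteq U$, the map $g\cdot x\mapsto g$ sends the edges of $\mathcal H(w,t,U)$ in the orbit of $x$ to edges of $H_D$. So $1$ and $t$ are connected in $H_D$ although $\{1,t\}\in D$, contrary to Lemma~\ref{lem:Parity}.
\end{proof}

\section{Proof of Theorem~\ref{thm:Main}}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Choose $m\ge2$ so large that $\delta=12m\,k^{-(m-1)/2}$ is at most $\epsilon/(k+1)$. Write the word given by Lemma~\ref{lem:deBruijn} as $bw$, where $b\in A$ is its leftmost letter. Both $w$ and $bw$ are $m$-repeat-free. Every letter occurs at least $k^{m-1}$ times in each of them, since it is the rightmost letter of $k^{m-1}$ positive words of length $m$. The set
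$$S_\epsilon=(A\setminus\{b\})\cup\{w,bw\}$$
has $k+1$ elements and generates $\F_k$.

Let $\mathcal G\subseteq\Sch(\sigma,S_\epsilon)$ belong to $\spn(\sigma)$, and for $s\in S_\epsilon$ let $U_s=\{x:\{x,s\cdot x\}\notin\mathcal G\}$. We claim that $\mu(U_s)<\delta$. By Theorem~\ref{thm:Relative} it suffices to find a graph $\mathcal H(w',t,U)$, with $w'\in\{w,bw\}$ and $\mu(U)=\mu(U_s)$, in which the endpoints of every edge of $\mathcal G$ are connected.

If $s\in A\setminus\{b\}$, take $\mathcal H(w,s,U_s)$. It contains all edges of $\mathcal G$ other than the $bw$-edges, and it joins $x$ to $bw\cdot x$ through $w\cdot x$.

If $s\in\{w,bw\}$, let $w'$ be the other one of these two words and take $\mathcal H(w',b,w\cdot U_s)$. It contains all edges of $\mathcal G$ other than the $s$-edges. For $x\notin U_s$ it contains both $\{x,w'\cdot x\}$ and $\{w\cdot x,bw\cdot x\}=\{w'\cdot x,s\cdot x\}$, so it joins $x$ to $s\cdot x$. This proves the claim.

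Finally, the action is almost everywhere free and $S_\epsilon\cap S_\epsilon^{-1}=\emptyset$, so
\[
\cost(\mathcal G)=\sum_{s\in S_\epsilon}\bigl(1-\mu(U_s)\bigr)>(k+1)(1-\delta)\ge k+1-\epsilon.\qedhere
\]
\end{proof}

\begin{remark}\label{r:Tempered}
Apart from freeness, the only property of $\sigma$ that we used is that \eqref{eq:Norm} carries over to $L^2_0(X)$. So Theorem~\ref{thm:Main} holds, with the same $S_\epsilon$, for every free pmp action of $\F_k$ whose Koopman representation on $L^2_0$ is weakly contained in the regular representation.
\end{remark}

\section{Open problems}

A spectral gap alone does not give the bound of Theorem~\ref{thm:Variance}, so Remark~\ref{r:Tempered} leaves the following question unanswered.

\begin{problem}
Let $\tau$ be a free pmp action of $\F_k$ with spectral gap. Must $\F_k$ have a finite generating set $S$ with $\subcost(\tau,S)>k$?
\end{problem}

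\end{document}
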